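\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}\,}
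\newcommand{\thick}{\mathsf{thick}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\StabL}{\mathrm{Stab^L}}
\newcommand{\StabQ}{\mathrm{Stab^Q}}
\newcommand{\Stabbar}{\overline{\mathrm{Stab}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Lax Closure of a Stability Manifold \\ via Extension by Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Broomhead, Pauksztello, Ploog and Woolf that the lax closure of a stability manifold decomposes as a product near each boundary stratum. The proof rests on a Lipschitz estimate for restriction to the massless subcategory. This lets us deform ordinary stability conditions and pass to the limit, with no glueing of slicings and no Hom-finiteness assumption. One clause of the theorem, on the order between strata, is false as stated. We give a counterexample and prove a corrected form.
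\end{abstract}

\maketitle

\section{Introduction}

\noindent
Bridgeland's deformation theorem \cite{Bri07} provides a chart around each stability condition, but the radius it guarantees tends to zero when the mass of a semistable object does. Broomhead, Pauksztello, Ploog and Woolf \cite{BPPW} study what happens in the limit. They add boundary points at which semistable objects may be massless, and show that the resulting \emph{lax closure} has a product structure along each boundary stratum. We reprove their theorem by a shorter route, with the following features:
\begin{itemize}
\item tangential, normal and fibrewise deformations are all constructed in one step;
\item Bridgeland's theorem is only quoted, for ordinary stability conditions, and its proof is not reopened;
\item no slicings are glued, and no arguments in quasi-abelian categories are needed;
\item the category need not be Hom-finite.
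\end{itemize}
We discuss earlier work, and what we take from it, in Section~\ref{sec:comparisons}.

\subsection{Overview}

Fix a triangulated category $\CC$ and a homomorphism $v\colon K(\CC)\to\Lambda$ to a lattice. The lax closure $\StabL(\CC)$ consists of the limits $(P,Z)$ of stability conditions which satisfy a weakened support property; see Definition~\ref{def:lax}. The massless objects of such a limit form a thick subcategory. Those limits for which it equals $\NN$ make up the \defn{stratum} $\StabL(\CC,\NN)$. We write $\Lambda_\NN\subseteq\Lambda$ for the saturation of the subgroup generated by the classes of objects of $\NN$.

\begin{introtheorem}\label{thm:A}
The lax closure is the disjoint union of its strata, and the charge map is continuous and takes $\StabL(\CC,\NN)$ into $\Hom(\Lambda/\Lambda_\NN,\C)$. Moreover:
\begin{enumerate}
\item The strata are locally closed, and $\StabL(\CC,0)=\Stab(\CC)$ is open and dense.
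\item The stratum $\StabL(\CC,\NN)$ has an open neighbourhood $V$ with an open embedding
\[ \Psi\colon V\hookrightarrow \Stab(\CC/\NN)\times\StabL(\NN) \]
taking $V\cap\StabL(\CC,\MM)$ into $\Stab(\CC/\NN)\times\StabL(\NN,\MM)$. There is a deformation retraction of $V$ onto the stratum which is almost-stratum-preserving, i.e.\ preserves strata until the final moment.
\item Consider the following relations between non-empty strata:
\begin{enumerate}
\item[(a)] $\StabL(\CC,\NN)$ meets the closure of $\StabL(\CC,\MM)$;
\item[(b)] $\MM\subseteq\NN$ and $\StabL(\NN,\MM)\neq\varnothing$.
\end{enumerate}
Then \textup{(a)} holds if and only if \textup{(b)} holds and the slicing of some point of $\StabL(\NN,\MM)$ is the restriction of the slicing of a point of $\StabL(\CC,\NN)$. Each relation generates a partial order of height at most $\rk\Lambda$.
\end{enumerate}
\end{introtheorem}

This is \cite[Thm.~A]{BPPW} without the Hom-finiteness hypothesis, and with one change. It is asserted there that (a) is itself a partial order and is equivalent to (b). We do not prove these two assertions, because they are false. Section~\ref{sec:example} gives a Hom-finite category in which both fail for non-empty strata.

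Each point of $\StabL(\CC,\NN)$ induces a stability condition on $\CC/\NN$. Identifying the points of a stratum which induce the same one gives the \defn{quotient stability space} $\StabQ(\CC)$, with strata $\StabQ(\CC,\NN)$.

\begin{introcorollary}\label{cor:B}
The strata of $\StabQ(\CC)$ are locally closed, $\Stab(\CC)$ is open and dense, and $\StabQ(\CC,\NN)$ embeds as an open subset of the complex manifold $\Stab(\CC/\NN)$. If $\StabQ(\CC,\NN)$ meets the closure of another stratum $\StabQ(\CC,\MM)$ then $\rk\Lambda_\NN>\rk\Lambda_\MM$. The charge map has discrete fibres. If $\StabQ(\CC)$ is non-empty then rescaling masses is an almost-stratum-preserving contraction onto the point $\StabQ(\CC,\CC)$.
\end{introcorollary}

This recovers \cite[Thm.~B]{BPPW} apart from the frontier condition, which fails in the same example.

\subsection{Methods}

Both results follow from a deformation theorem, which is a quantitative form of \cite[Thm.~E]{BPPW}. A subscript $\NN$ denotes restriction to $\NN$.

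\begin{introtheorem}\label{thm:C}
Let $(P,Z)\in\StabL(\CC,\NN)$ have support width $\delta$ and support constant $K$, and let $0<\epsilon<\min\{\delta,\frac18\}$. Suppose given
\begin{enumerate}
\item a charge $W$ with $K\norm{W-Z}<\epsilon$, and
\item a point $(Q_\NN,W_\NN)\in\StabL(\NN,\MM)$ with $d(P_\NN,Q_\NN)<\epsilon$.
\end{enumerate}
Then there is a unique $(Q,W)\in\StabL(\CC)$ with $d(P,Q)<\epsilon$ whose slicing restricts to $Q_\NN$. Its massless subcategory is $\MM$. Any two points obtained in this way satisfy
\begin{equation}\label{eq:main}
d(Q,Q')\leq\max\{d(Q_\NN,Q'_\NN),\,K\norm{W-W'}\}.
\end{equation}
\end{introtheorem}

We prove the inequality first. The distance between nearby slicings is detected by single indecomposable objects with a narrow range of phases. Such an object either lies in $\NN$, where the restricted slicings control it, or is massive, in which case the charges do.

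Next we treat the case in which $(Q_\NN,W_\NN)$ is an ordinary stability condition. We start at any stability condition near $(P,Z)$ and move its charge to $W$ along a straight line. The support constant stays bounded on this line, so finitely many applications of Bridgeland's theorem suffice. In general we approximate $(Q_\NN,W_\NN)$ by stability conditions. Their lifts form a Cauchy sequence by \eqref{eq:main}, and its limit is the required point.

\section{Notation and preliminaries}

\subsection{Slicings}

We use slicings in the sense of \cite[Def.~3.3]{Bri07}, without assuming local finiteness. The \defn{$P$-factors} of an object $c\neq0$ are the factors of its Harder--Narasimhan (HN) filtration for the slicing $P$, and $\phi^\pm_P(c)$ are their extreme phases. For an interval $I$, the objects whose factors have phases in $I$ form a subcategory $P(I)$ closed under extensions and summands. We write $H^I_P(c)\in P(I)$ for the corresponding piece of the HN filtration of $c$. When $I=(\theta,\theta+1]$, this is the cohomology functor for the heart $P(I)$.

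The distance $d(P,Q)\in[0,\infty]$ is the supremum of the numbers $|\phi^\pm_P(c)-\phi^\pm_Q(c)|$. By \cite[Lem.~6.1]{Bri07}, $d(P,Q)\leq\epsilon$ if and only if $P(\phi)\subseteq Q[\phi-\epsilon,\phi+\epsilon]$ for all $\phi$. Equivalently,
\begin{equation}\label{eq:hom}
\Hom(P(\phi),Q(\psi))=0=\Hom(Q(\phi),P(\psi))\quad\text{whenever }\phi>\psi+\epsilon.
\end{equation}
The slicing $P$ \defn{restricts} to a thick subcategory $\NN$ if the $P$-factors of objects of $\NN$ lie in $\NN$. Then $P_\NN=P\cap\NN$ is a slicing of $\NN$. Restriction does not increase distances.

\subsection{Charges}

Fix an inner product on $\Lambda\otimes\R$. For an object $c$ and a charge $W\in\Hom(\Lambda,\C)$, we abbreviate $\norm{v(c)}$ to $\norm{c}$ and $W(v(c))$ to $W(c)$. Charges carry the operator norm. The categories $\NN$ and $\CC/\NN$ are given the lattices $\Lambda_\NN$ and $\Lambda/\Lambda_\NN$, with the restricted and quotient norms. Orthogonal projection splits each charge as
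\[ W=W_{\CC/\NN}+W_\NN\in\Hom(\Lambda/\Lambda_\NN,\C)\oplus\Hom(\Lambda_\NN,\C), \]
where $W_\NN$ is the restriction of $W$ to $\Lambda_\NN$.

Let $S(I)=\{re^{i\pi\phi}: r\geq0,\ \phi\in I\}$ be the sector over an interval $I$. Projecting to its bisector shows that
\begin{equation}\label{eq:cone}
\Big|\sum z_j\Big|\geq\frac12\sum|z_j|\qquad\text{if all }z_j\in S(I)\text{ and }|I|\leq\tfrac23.
\end{equation}

\subsection{Stability conditions}

A pair $(P,Z)$ of a slicing and a charge is \defn{compatible} if $Z(P(\phi))\subseteq\R_{\geq0}e^{i\pi\phi}$ for all $\phi$. It is a \defn{stability condition} if in addition there is a \defn{support constant} $K$ with $0<\norm{c}\leq K|Z(c)|$ for all semistable $c\neq0$. Pairs are metrised by $\max\{d(P,Q),\norm{W-Z}\}$. We write $\Stabbar(\CC)$ for the closure of the space $\Stab(\CC)$ of stability conditions in the space of all pairs.

For a stability condition, \eqref{eq:cone} gives
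\begin{equation}\label{eq:thin}
0<\norm{c}\leq2K|Z(c)|\qquad\text{if }0\neq c\in P(I)\text{ and }|I|\leq\tfrac23.
\end{equation}
Since $\Lambda$ is discrete, $|Z(c)|$ is bounded away from zero on these objects. Applying \eqref{eq:cone} again, we see that for $|I|\leq\frac23$,
\begin{equation}\label{eq:length}
\text{the filtrations of a given object with non-zero factors in $P(I)$ have bounded length.}
\end{equation}
The only substantial result we quote is the following.

\begin{theorem}[{\cite[Thms.~1.2 and 7.1]{Bri07}}]\label{thm:bridgeland}
Let $(P,Z)$ be a stability condition with support constant $K$, and let $0<\epsilon<\frac18$. If $K\norm{W-Z}<\sin\pi\epsilon$ then there is a stability condition $(Q,W)$ with $d(P,Q)<\epsilon$. The charge map $\Stab(\CC)\to\Hom(\Lambda,\C)$ is a local homeomorphism.
\end{theorem}

In \cite[\S7]{Bri07} the number $\epsilon<\frac18$ must be so small that the categories $P(\phi-4\epsilon,\phi+4\epsilon)$ have finite length. This is automatic under the support property.

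\section{Nearby slicings}

\noindent
Our main tool turns a lower bound on the distance between two slicings into an object.

\begin{lemma}\label{lem:witness}
Let $d=d(P,Q)$, and suppose $0\leq\kappa<d$ and $\kappa+d\leq1$. After possibly exchanging $P$ and $Q$, there are $\theta\in\R$ and a non-zero object
\[ c\in P[\theta-d,\theta]\cap Q(\theta+\kappa,\theta+d]. \]
\end{lemma}

\begin{proof}
By \eqref{eq:hom} we may assume that some $b\in P(\theta)$ receives a non-zero morphism from $Q({>}\theta+\kappa)$. Then $c=H_Q^{>\theta+\kappa}(b)$ is non-zero. In the triangle
\[ H_Q^{\leq\theta+\kappa}(b)[-1]\to c\to b \]
the first term lies in $Q({\leq}\theta+\kappa-1)\subseteq P({\leq}\theta)$. Hence $c\in P({\leq}\theta)\cap Q({>}\theta+\kappa)$. The two remaining bounds follow from the definition of $d$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $d(P,Q)\leq\epsilon$, let $J=[\alpha,\beta]$, and put $c'=H_P^{[\alpha-\epsilon,\beta+\epsilon]}(c)$. Then $H^J_Q(c)\cong H^J_Q(c')$, and every $Q$-factor of $c'$ lies in $P[\alpha-3\epsilon,\beta+3\epsilon]$.
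\end{lemma}

\begin{proof}
Passing from $c$ to $H_P^{\leq\beta+\epsilon}(c)$ is taking the cone of a morphism from an object of $Q({>}\beta)$, which does not change $H_Q^{\leq\beta}$. Dually, the lower truncation does not change $H_Q^{\geq\alpha}$. The last claim holds because $c'\in Q[\alpha-2\epsilon,\beta+2\epsilon]$.
\end{proof}

\begin{proposition}\label{prop:complete}
Every Cauchy sequence $(P_n,Z_n)$ of stability conditions converges to a compatible pair.
\end{proposition}

\begin{proof}
The charges converge, and the functions $\phi^\pm_{P_n}$ converge uniformly to functions $\phi^\pm$. Let $P(\phi)$ consist of $0$ and the objects with $\phi^+=\phi^-=\phi$. Additivity, the shift and Hom-vanishing axioms, and compatibility with $\lim Z_n$ all pass to the limit. We must find an HN filtration of each $c\neq0$.

We may assume $d(P_1,P_n)\leq\frac1{12}$ for all $n$. Then finitely many closed intervals $J$ of length $\frac1{12}$ cover the $P_n$-phases of $c$ for all $n$. By Lemma~\ref{lem:local}, the factors with phases in $J$ are among the $P_n$-factors of an object $c'$ independent of $n$. The latter all lie in $P_1(I)$, for a fixed $I$ of length $\frac7{12}$. So the number of $P_n$-factors of $c$ is bounded, by \eqref{eq:length}.

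Pass to a subsequence along which this number is constant and the phases converge, with distinct limits $\phi_1>\dots>\phi_k$. Choose $\eta>0$ so that the intervals $I_j=[\phi_j-2\eta,\phi_j+2\eta]$ are disjoint. For large $m$, grouping the $P_m$-factors gives a filtration of $c$ with factors $a_j\in P_m[\phi_j-\eta,\phi_j+\eta]$, and $a_j\in P_n(I_j)$ for all $n\geq m$. By uniqueness of HN filtrations, $a_j\cong H^{I_j}_{P_n}(c)$. Thus the $P_n$-phases of $a_j$ tend to $\phi_j$, which means that $a_j\in P(\phi_j)$.

Hence $P$ is a slicing with $\phi^\pm_P=\phi^\pm$, and so $P_n\to P$.
\end{proof}

Let $(P,Z)\in\Stabbar(\CC)$ and $|I|\leq\frac12$. Then $P(I)\subseteq P'(I')$ for a nearby stability condition $(P',Z')$ and an interval with $|I'|\leq\frac23$, so \eqref{eq:length} holds for $P(I)$. Therefore $P$ is locally finite, and \emph{every object of $P(I)$ is a finite direct sum of indecomposable objects of $P(I)$}. We use this without further comment. It takes the place of Hom-finiteness.

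\section{Massless objects and quotient categories}

\subsection{Lax stability conditions}

\begin{definition}[\cite{BPPW}]\label{def:lax}
Let $\sigma=(P,Z)$ be a compatible pair. An object is \defn{massless} if $Z$ vanishes on all its $P$-factors, and \defn{massive} otherwise. The massless objects form the subcategory $\NN_\sigma$. An object is \defn{$\delta$-slim} if it lies in some $P(\phi-\delta,\phi+\delta)$. The pair has \defn{lax support}, with \defn{support width} $\delta>0$ and \defn{support constant} $K>0$, if
\[ \norm{c}\leq K|Z(c)|\quad\text{for all massive, indecomposable, $\delta$-slim } c. \]
The \defn{lax closure} $\StabL(\CC)$ is the subspace of $\Stabbar(\CC)$ of pairs with lax support.
\end{definition}

In \cite{BPPW} the slicing is also required to be locally finite, which we have just seen is automatic.

Suppose $I$ is contained in a half-open interval of length one. Then $S(I)$ is a convex cone containing no line, so an object $c\in P(I)$ is massless if and only if $Z(c)=0$.

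\begin{lemma}\label{lem:thick}
For a compatible pair $\sigma=(P,Z)$, the subcategory $\NN_\sigma$ is thick and meets each heart $P(\theta,\theta+1]$ in a Serre subcategory. Every slicing $Q$ with $d(P,Q)<\frac16$ restricts to $\NN_\sigma$.
\end{lemma}

\begin{proof}
The Serre property follows from the preceding observation. An object is massless if and only if its cohomology objects are, so $\NN_\sigma$ is thick by the long exact sequence.

Let $c\in\NN_\sigma$, and apply Lemma~\ref{lem:local} with $J=\{\phi\}$ and $\epsilon=d(P,Q)$. The $Q$-factors of $c'$ lie in $P(I)$, where $|I|=6\epsilon<1$, and their charges sum to $Z(c')=0$. So they are all massless. One of them is $H^\phi_Q(c)$, if this is non-zero.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $(Q,W)$ and $(Q',W)$ be compatible pairs with $d(Q,Q')<1$. Suppose that $Q$ and $Q'$ restrict to the same slicing on a thick subcategory $\NN$ containing the massless objects of $(Q,W)$. Then $Q=Q'$. In particular, this applies to two stability conditions, with $\NN=0$.
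\end{lemma}

\begin{proof}
Otherwise $d=d(Q,Q')>0$, and Lemma~\ref{lem:witness} with $\kappa=0$ gives $c\neq0$ with
\[ W(c)\in S[\theta-d,\theta]\cap S(\theta,\theta+d]=\{0\}. \]
Then $c$ is massless for both pairs, so it lies in $\NN$. But its $Q$-phases and $Q'$-phases differ.
\end{proof}

\subsection{The massive part}

For $\sigma=(P,Z)\in\StabL(\CC,\NN)$, let $P_{\CC/\NN}(\phi)$ be the closure of $P(\phi)$ under isomorphisms in $\CC/\NN$. The \defn{massive part} of $\sigma$ is $M_\NN(\sigma)=(P_{\CC/\NN},Z)$.

\begin{proposition}\label{prop:massive}
The massive part is a stability condition on $\CC/\NN$, with the same support constant as $\sigma$. If $(P',Z')$ lies in the same stratum then
\begin{equation}\label{eq:isometry}
d(P,P')=\max\{d(P_\NN,P'_\NN),\,d(P_{\CC/\NN},P'_{\CC/\NN})\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $a\in P(\phi)$ and $b\in P(\psi)$ with $\phi>\psi$. A morphism from $a$ to $b$ in $\CC/\NN$ is represented by $a\to b'\leftarrow b$, where the second arrow has cone $n\in\NN$. For $j\geq0$ we have $H_P^{(\psi+j,\psi+j+1]}(b)=0$. So the corresponding cohomology object of $b'$ embeds in that of $n$, and is massless by Lemma~\ref{lem:thick}. Thus $H_P^{>\psi}(b')\in\NN$. Since $a\to b'$ factors through this object, it vanishes in $\CC/\NN$.

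HN filtrations in $\CC/\NN$ are obtained from those in $\CC$ by omitting the massless factors. If $c\in P(\phi)$ is not in $\NN$ then $Z(c)\neq0$. Summing the lax support inequality over the massive indecomposable summands of $c$ bounds its quotient norm by $K|Z(c)|$. So $M_\NN(\sigma)$ is a stability condition.

Let $\epsilon$ be the right-hand side of \eqref{eq:isometry}. The description of $d$ by inclusions of slices gives $\epsilon\leq d(P,P')$. Conversely, let $f\colon a\to b$ with $a\in P(\phi)$, $b\in P'(\psi)$ and $\phi>\psi+\epsilon$. By \eqref{eq:hom}, $f$ vanishes in $\CC/\NN$, so it factors through some $n\in\NN$. The morphism $a\to n$ factors in turn through $H_P^{\geq\phi}(n)$, which lies in $P'_\NN({>}\psi)$. Hence $f=0$. By symmetry and \eqref{eq:hom}, $d(P,P')\leq\epsilon$.
\end{proof}

\section{Deformations}\label{sec:deformations}

\noindent
Fix $\sigma=(P,Z)$, $\NN$, $\delta$, $K$ and $\epsilon$ as in Theorem~\ref{thm:C}. We may assume $\delta\leq\frac14$. Consider the open set
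\[ B=\{(Q,W)\in\Stabbar(\CC): d(P,Q)<\epsilon,\ K\norm{W-Z}<\epsilon\}. \]
By Lemma~\ref{lem:thick} the \defn{restriction} $R_\NN(Q,W)=(Q_\NN,W_\NN)$ is defined on $B$. It is continuous and preserves stability conditions, so it takes values in $\Stabbar(\NN)$.

Lax support enters through one observation. If $c\notin\NN$ is indecomposable and $\delta$-slim for $P$, and $K\norm{W-Z}\leq\eta\leq\frac12$, then
\begin{equation}\label{eq:massive}
|W(c)-Z(c)|\leq\eta|Z(c)|\qquad\text{and hence}\qquad 0<\norm{c}\leq2K|W(c)|.
\end{equation}

\subsection{Control by the massless subcategory}

\begin{lemma}\label{lem:support}
Each $\tau\in B$ has the same massless subcategory as $R_\NN(\tau)$; in particular $\NN_\tau\subseteq\NN$. It has lax support if and only if $R_\NN(\tau)$ does.
\end{lemma}

\begin{proof}
An object which is $(\delta-\epsilon)$-slim for $\tau$ is $\delta$-slim for $\sigma$. By \eqref{eq:massive}, the indecomposable such objects outside $\NN$ are massive for $\tau$ and satisfy the support inequality with constant $2K$. Both claims follow.
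\end{proof}

\begin{proposition}\label{prop:estimate}
The inequality \eqref{eq:main} holds for all $(Q,W),(Q',W')\in B$.
\end{proposition}

\begin{proof}
Let $0\leq\kappa<d=d(Q,Q')$, and note that $d<\frac14$. By symmetry and Lemma~\ref{lem:witness} we may assume that there is a non-zero
\[ c\in Q[\theta-d,\theta]\cap Q'(\theta+\kappa,\theta+d]\subseteq P[\theta-\epsilon,\theta+\epsilon]. \]
Passing to a summand, we may take $c$ indecomposable.

If $c\in\NN$ then $\kappa<d(Q_\NN,Q'_\NN)$. Otherwise \eqref{eq:massive} applies. The numbers $W(c)$ and $W'(c)$ are then non-zero, and the angle between them lies in $[\pi\kappa,\pi/2]$. So
\[ \norm{W-W'}\,\norm{c}\geq|W(c)-W'(c)|\geq\sin(\pi\kappa)\,|W(c)|\geq2\kappa\cdot\frac{\norm{c}}{2K}, \]
and $\kappa\leq K\norm{W-W'}$. Now let $\kappa$ tend to $d$.
\end{proof}

\subsection{Lifting a line segment}

The next result uses only that $P$ is a limit of slicings of stability conditions.

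\begin{proposition}\label{prop:lift}
Let $0<\eta<\frac18$. Suppose that $W$ is a charge and that, for some $\lambda>0$,
\begin{equation}\label{eq:fit}
W(c)\in S[\phi-\eta,\phi+\eta]\quad\text{and}\quad|W(c)|\geq\lambda\norm{c}\qquad\text{for all $\phi$ and all }c\in P(\phi).
\end{equation}
Then there is a stability condition $(Q,W)$ with $d(P,Q)\leq\eta$.
\end{proposition}

\begin{proof}
Choose a stability condition $(P_0,W_0)$ with $d(P,P_0)\leq\eta$. By \eqref{eq:thin}, $W_0$ satisfies \eqref{eq:fit} for some $\lambda$. By \eqref{eq:cone} we can decrease $\lambda$ so that \eqref{eq:fit} holds for all the charges $W_t=(1-t)W_0+tW$ with $t\in[0,1]$.

Suppose we have a stability condition $(P_t,W_t)$ with $d(P,P_t)\leq\eta$. The $P$-factors of a $P_t$-semistable object have $W_t$-charges in a sector $S(I)$ with $|I|=4\eta$. So $2/\lambda$ is a support constant, by \eqref{eq:cone}. Theorem~\ref{thm:bridgeland} therefore gives $h>0$, independent of $t$, such that for $u\in[0,1]$ with $|u-t|\leq h$ there is a stability condition $(P_u,W_u)$ with $d(P_t,P_u)<\eta$. In particular $d(P,P_u)<2\eta$.

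We claim that in fact $d(P,P_u)\leq\eta$. If not, Lemma~\ref{lem:witness} with $\kappa=\eta$ gives a non-zero object $c$ in one of
\[ P[\theta-2\eta,\theta]\cap P_u(\theta+\eta,\theta+2\eta],\qquad P_u[\theta-2\eta,\theta]\cap P(\theta+\eta,\theta+2\eta]. \]
Computing $W_u(c)$ from the $P$-factors and from the $P_u$-factors places it, respectively, in
\[ S[\theta-3\eta,\theta+\eta]\cap S(\theta+\eta,\theta+2\eta],\qquad S[\theta-2\eta,\theta]\cap S(\theta,\theta+3\eta]. \]
Both intersections are $\{0\}$, which contradicts \eqref{eq:thin} for $(P_u,W_u)$. This proves the claim, and we reach $t=1$ in finitely many steps.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{prop:estimate} gives \eqref{eq:main}, and hence uniqueness. For existence, choose $\eta<\epsilon$ larger than both $d(P_\NN,Q_\NN)$ and $K\norm{W-Z}$. Choose stability conditions $(Q_n,U_n)$ on $\NN$ converging to $(Q_\NN,W_\NN)$. The charges $W_n=W_{\CC/\NN}+U_n$ converge to $W$, so we may assume that $d(P_\NN,Q_n)\leq\eta$ and $K\norm{W_n-Z}\leq\eta$ for all $n$.

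Each $W_n$ satisfies \eqref{eq:fit}, with $\lambda$ depending on $n$. Indeed, by \eqref{eq:cone} it is enough to check this for indecomposable $c\in P(\phi)$. If $c\in\NN$ then $c\in Q_n[\phi-\eta,\phi+\eta]$, and we apply \eqref{eq:thin}. If $c\notin\NN$ we apply \eqref{eq:massive} and $\eta\leq\sin\pi\eta$.

Proposition~\ref{prop:lift} now gives stability conditions $\tau_n=(P_n,W_n)\in B$ with $d(P,P_n)\leq\eta$. The restriction $R_\NN(\tau_n)$ has charge $U_n$ and slicing within $2\eta$ of $Q_n$, so it equals $(Q_n,U_n)$ by Lemma~\ref{lem:unique}. Hence $(\tau_n)$ is Cauchy by Proposition~\ref{prop:estimate}, and converges by Proposition~\ref{prop:complete}. The limit lies in $B$, has charge $W$, and restricts to $(Q_\NN,W_\NN)$. By Lemma~\ref{lem:support} it lies in $\StabL(\CC,\MM)$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:unique}, uniqueness persists among all slicings with $d(P,Q)<1-\epsilon$. The summary in \cite[Thm.~E]{BPPW} has the bound $1$ here, which we do not claim. The precise statements in \cite[\S5.5]{BPPW} have the bound $\epsilon$.
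\end{remark}

\section{The lax closure and its quotient}

\subsection{Local structure of the lax closure}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The opening sentence follows from the definitions and Lemma~\ref{lem:thick}. We begin with (2).

\emph{Step 1: local charts.} For each $\sigma=(P,Z)\in\StabL(\CC,\NN)$ choose $K$ and $\epsilon$ as in Theorem~\ref{thm:C}, and put $r=\epsilon/2K$. Let $D_\sigma$ be the open ball of radius $r$ about $Z$ in $\Hom(\Lambda/\Lambda_\NN,\C)$, and define open sets
\begin{align*}
V_\sigma&=\{(Q,W)\in\StabL(\CC): d(P,Q)<\epsilon,\ W_{\CC/\NN}\in D_\sigma,\ \norm{W_\NN}<r\},\\
A_\sigma&=\{(Q,W)\in\Stab(\CC/\NN): d(P_{\CC/\NN},Q)<\epsilon,\ W\in D_\sigma\},\\
E_\sigma&=\{(Q,W)\in\StabL(\NN): d(P_\NN,Q)<\epsilon,\ \norm{W}<r\}.
\end{align*}
By Theorem~\ref{thm:C} and Lemma~\ref{lem:support}, the map $(Q,W)\mapsto(W_{\CC/\NN},R_\NN(Q,W))$ is a homeomorphism $V_\sigma\to D_\sigma\times E_\sigma$. By Proposition~\ref{prop:massive}, Theorem~\ref{thm:bridgeland} and Lemma~\ref{lem:unique}, the charge map is a homeomorphism $A_\sigma\to D_\sigma$. Together they give a homeomorphism
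\[ \Psi_\sigma\colon V_\sigma\to A_\sigma\times E_\sigma. \]
Its second component is $R_\NN$, which preserves massless subcategories. On $V_\sigma\cap\StabL(\CC,\NN)$ its first component is $M_\NN$, by \eqref{eq:isometry}.

\emph{Step 2: patching.} Let $\sigma'=(P',Z')$ be another point of the stratum. If $\tau\in V_\sigma\cap V_{\sigma'}$ then $d(P,P')<\frac14$. By \eqref{eq:isometry}, the first components of $\Psi_\sigma(\tau)$ and $\Psi_{\sigma'}(\tau)$ have slicings within $\frac12$ of each other. They have the same charge, so they agree by Lemma~\ref{lem:unique}. We obtain a surjective local homeomorphism
\[ \Psi\colon V=\bigcup V_\sigma\longrightarrow\bigcup A_\sigma\times E_\sigma. \]

Suppose $\Psi(\tau)=\Psi(\tau')$ with $\tau\in V_\sigma$ and $\tau'\in V_{\sigma'}$. Then $A_\sigma$ meets $A_{\sigma'}$ and $E_\sigma$ meets $E_{\sigma'}$, so $d(P,P')<\frac14$ by \eqref{eq:isometry}. Thus $\tau$ and $\tau'$ have slicings within $\frac12$ of each other, the same charge, and the same restriction to $\NN$. They agree by Lemma~\ref{lem:unique}. So $\Psi$ is an open embedding.

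\emph{Step 3: the retraction.} For $t\in[0,1]$, the rescaling $(Q,W)\mapsto(Q,tW)$ preserves $\StabL(\NN)$ and each $E_\sigma$. It preserves massless subcategories when $t>0$. The stratum $\StabL(\CC,\NN)$ is the subset of $V$ where $W_\NN=0$. So rescaling the second component of $\Psi$ gives the required deformation retraction. Its end $\Phi\colon V\to\StabL(\CC,\NN)$ replaces the charge $W$ by $W_{\CC/\NN}$ and does not change the slicing on $\NN$. This proves (2).

\emph{Step 4: the remaining claims.} The stratum is closed in $V$, hence locally closed. When $\NN=0$ it equals $V$, and so is open. Stability conditions have lax support by \eqref{eq:thin}. Conversely, a point of $\StabL(\CC,0)$ is a stability condition, as one sees by summing the support inequality over the indecomposable summands of a semistable object. Density holds by definition. This proves (1).

If (a) holds then there is $\tau\in V\cap\StabL(\CC,\MM)$. Then $R_\NN(\tau)\in\StabL(\NN,\MM)$, and its slicing is the restriction of that of $\Phi(\tau)$. Conversely, suppose $\sigma=(P,Z)\in\StabL(\CC,\NN)$ and $(P_\NN,W)\in\StabL(\NN,\MM)$. For small $t>0$ the points $\Psi^{-1}(M_\NN(\sigma),(P_\NN,tW))$ are defined and lie in $\StabL(\CC,\MM)$, and they tend to $\sigma$. So (a) holds.

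Finally, suppose (b) holds with $\MM\neq\NN$. The charge of a point of $\StabL(\NN,\MM)$ vanishes on $\Lambda_\MM$ but not on $\Lambda_\NN$, so $\rk\Lambda_\MM<\rk\Lambda_\NN$. Hence neither relation has cycles, and chains have at most $\rk\Lambda$ steps. This proves (3).
\end{proof}

\subsection{Forgetting the massless phases}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
By the above, all $\tau$ near a point $\sigma\in\StabL(\CC)$ have $\NN_\tau\subseteq\NN_\sigma$, and the rank of the lattice drops if the inclusion is strict. So $\{\tau:\NN_\tau\subseteq\NN\}$ is open, $\{\tau:\NN_\tau\supseteq\NN\}$ is closed, and the union of a stratum with all strata of larger rank is closed. These sets are unions of equivalence classes, which gives local closedness and the claim about ranks. Openness and density of $\Stab(\CC)$ descend from $\StabL(\CC)$.

Being locally closed, $\StabQ(\CC,\NN)$ carries the quotient topology from $\StabL(\CC,\NN)$. On the latter, $M_\NN$ is continuous and open by Theorem~\ref{thm:A}(2), so it induces an open embedding. Points near $\sigma$ with the same charge lie in the same stratum by Lemma~\ref{lem:support}, and have the same massive part by Lemma~\ref{lem:unique}. So the fibres of the charge map are discrete. Rescaling respects the equivalence relation, and descends to a homotopy because $[0,1]$ is compact.
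\end{proof}

\section{An example}\label{sec:example}

\noindent
This section is not used in the proofs above. It shows that the changes we have made to the statements of \cite{BPPW} about closures of strata are necessary. We first construct a category in which a massless phase is confined to an interval of length one, and then combine three copies of it.

\subsection{Confining a massless phase}

Take the graded quiver with vertices $1$ and $2$, a loop at $1$ and an arrow $1\to2$ of degree $0$, and an arrow $2\to1$ of degree $-1$. A dg representation $E$ over a field $\kk$ has underlying complexes $E_1$ and $E_2$. Let $s$ and $t$ be the simple representations at $1$ and $2$, and let $\BB$ be the triangulated subcategory they generate in the derived category.

We compute morphisms with the standard two-term resolution of a path algebra. Apart from scalars, the only morphisms among shifts of $s$ and $t$ come from the one-dimensional spaces $\Hom(s,s[1])$, $\Hom(s,t[1])$ and $\Hom(t,s[2])$. So $\BB$ is Hom-finite, and $s$ and $t$ are the simple objects of a length heart. Moreover $\mathrm{RHom}(s,E)$ is the fibre of a map $E_1\to E_1\oplus E_2$, and $\mathrm{RHom}(E,s)$ is the fibre of a map $E_1^*\to E_1^*\oplus E_2^*[-1]$. Counting dimensions gives, for $E\in\BB$,
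\begin{equation}\label{eq:ext}
H^0(E_2)\neq0\implies\Hom(s,E[1])\neq0\neq\Hom(E,s[2]).
\end{equation}

Write $\langle-\rangle$ for extension closure. As $\Hom(t,s[1])=0$, each object of the heart has a subobject in $\langle t\rangle$ with quotient in $\langle s\rangle$. So for each $\theta$ there is a \defn{split slicing} whose non-zero slices are $P(\theta)=\langle t\rangle$, $P(\theta-\frac12)=\langle s\rangle$ and their shifts.

The subcategory $\thick(s)$ consists of the $E$ with $E_2$ acyclic. It is the bounded derived category of finite-dimensional nilpotent $\kk[x]$-modules. Its indecomposables are the shifts of the modules $\kk[x]/x^n$, and any two of these modules map non-trivially to each other. So for any slicing $P$ of $\thick(s)$, the semistable ones among these modules share a phase $\psi$. Then $P(\psi)$ is a bounded heart contained in $\langle s\rangle$, and hence equal to it. In particular $s$ is always semistable.

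\begin{lemma}\label{lem:window}
Let $(P,Z)\in\StabL(\BB,\thick(s))$, for the lattice $K(\BB)$, and let $s\in P(\psi)$. If $e^{-i\pi\psi}Z(t)$ is not real then its imaginary part is positive.
\end{lemma}

\begin{proof}
Massless semistable objects have phases in $\psi+\Z$. Massive ones have charges in $\Z\cdot Z(t)$, so their phases lie in a different coset of $\Z$. Choose a massive $E\in P(\theta)$, shifted so that $H^0(E_2)\neq0$. All non-zero objects $F\in P(\theta)$ are massive, so lax support bounds $\norm{F}/|Z(F)|$ on this slice. We claim that $\psi<\theta<\psi+1$.

By \eqref{eq:ext} there is a non-split triangle $E\to E'\to s$, and $\psi<\theta+1$. Suppose $\theta<\psi$. Then the factors of $E'$ can only have phases $\theta$ and $\psi$. Since $\Hom(s,E)=0$ and $\mathrm{End}(s)=\kk$, the triangle gives $\Hom(s,E')=0$. This excludes a factor in $P(\psi)=\langle s\rangle$. So $E'\in P(\theta)$, and $E'_2\simeq E_2$. Repeating, we obtain objects of $P(\theta)$ with charge $Z(E)$ and classes $[E]+n[s]$ for all $n\geq0$, contradicting the bound. Hence $\psi<\theta$. The dual argument, with triangles $s[1]\to E'\to E$, gives $\theta<\psi+1$.

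Applying the claim to the shifts of $E$ shows that $E_2$ has cohomology only in degree $0$. So $Z(E)$ is a positive multiple of $Z(t)$, and the lemma follows.
\end{proof}

\subsection{Three strata}

Let $\CC$ be the direct sum of three copies of $\BB$, with generators $s_j,t_j$ for $j=1,2,3$, and three copies of $\mathsf{D}^b(\kk)$, with generators $u_1,u_2,w$. Every slicing of $\CC$ restricts to each summand. Let $\Lambda$ be free on the classes of the $s_j$ and $t_j$, and set
\[ v(u_j)=v(s_j)-v(s_{j+1}),\qquad v(w)=v(t_1)+v(t_2)+v(t_3). \]
Consider the thick subcategories
\[ \MM=\thick(u_1,u_2)\ \subset\ \LL=\thick(\MM,s_1,s_2,s_3)\ \subset\ \NN=\thick(\LL,w). \]
With $\zeta=e^{2\pi i/3}$ and parameters $p,q\geq0$, define two families of charges:
\begin{align*}
\text{(I)}\qquad& Z(s_j)=-ip\zeta^j,&& Z(t_1)=\zeta,\quad Z(t_2)=\zeta^2,\quad Z(t_3)=1+q;\\
\text{(II)}\qquad& Z(s_j)=i(q+jp),&& Z(t_1)=Z(t_2)=Z(t_3)=-1.
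\end{align*}
Within each family the charge of each of the nine generators stays on a fixed ray. So a single slicing, split on each copy of $\BB$, is compatible with the whole family. An indecomposable $\frac14$-slim object is semistable, and its class is a multiple of that of a generator. Hence these pairs have lax support, and are stability conditions for $p,q>0$. They all lie in $\StabL(\CC)$.

In family (I) the massless subcategory is $\LL$ for $p=0<q$, and $\NN$ for $p=q=0$. In family (II) it is $\MM$ for $p=0<q$, and $\LL$ for $p=q=0$. So relation (a) holds for the pairs $(\NN,\LL)$ and $(\LL,\MM)$. Restricting family (II) to $\NN$ shows that (b) holds for $(\NN,\MM)$.

\begin{proposition}\label{prop:counter}
Relation \textup{(a)} fails for $(\NN,\MM)$. Thus it is neither transitive nor equivalent to \textup{(b)}. Furthermore, the closure of $\StabQ(\CC,\MM)$ meets $\StabQ(\CC,\LL)$ without containing it.
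\end{proposition}

\begin{proof}
Suppose $(P,Z)\in\StabL(\CC)$ has massless subcategory $\LL$ or $\NN$, and that the phases of the $s_j$ agree modulo $2$. The $Z(t_j)$ are non-zero. By Theorem~\ref{thm:C} we can rotate $Z$ slightly, keeping the massless subcategory and its slicing, so that Lemma~\ref{lem:window} applies to all three copies of $\BB$. We conclude that
\begin{equation}\label{eq:halfplane}
Z(t_1),\ Z(t_2),\ Z(t_3)\text{ lie in an open half-plane bounded by a line through $0$.}
\end{equation}

Let $\tau=(Q,W)$ lie in the neighbourhood $V$ of $\StabL(\CC,\NN)$, with $\NN_\tau=\MM$. The $s_j$ are semistable with equal non-zero charges, so their phases agree modulo $2$. Hence the charge $Z$ of $\Phi(\tau)$ satisfies \eqref{eq:halfplane}. This is impossible, because $\sum Z(t_j)=Z(w)=0$. So (a) fails.

Let $O$ be the set of $\tau=(Q,W)\in\StabL(\CC)$ such that either
\begin{enumerate}
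\item[(i)] $\NN_\tau\subseteq\LL$ and $\MM\not\subseteq\NN_\tau$, or
\item[(ii)] $\NN_\tau=\LL$ and $0$ is interior to the triangle with vertices $W(t_j)$.
\end{enumerate}
This is a union of equivalence classes, disjoint from $\StabL(\CC,\MM)$. Condition (i) is open. A point $\tau$ near one of type (ii) has $\NN_\tau\subseteq\LL$. If it had $\MM\subseteq\NN_\tau\neq\LL$ then the $W(s_j)$ would be equal and non-zero, and its retraction to $\StabL(\CC,\LL)$ would violate \eqref{eq:halfplane}. So $O$ is open. It contains the points of family (I) with $p=0<q$, which are therefore outside the closure of $\StabQ(\CC,\MM)$. The point of family (II) with $p=q=0$ is inside it.
\end{proof}

\section{Comparisons with earlier work}\label{sec:comparisons}

\subsection{The proof of Broomhead, Pauksztello, Ploog and Woolf}

The definitions, the product decomposition and the retraction by rescaling are due to \cite{BPPW}. So are Lemmas~\ref{lem:thick} and~\ref{lem:unique} and the construction of the massive part, which we have reproved, and versions of Lemmas~\ref{lem:local} and~\ref{lem:support}. Our proof of \eqref{eq:isometry} adapts their Hom-vanishing argument for glued slicings. The category $\BB$ is obtained by adding a graded arrow to their example of nilpotent representations in \cite[\S10]{BPPW}.

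The difference lies in the deformation theorem. They first develop a glueing theory for slicings on a subcategory and its quotient. Tangential deformations are made in the quotient and glued. Normal deformations are made by rerunning \cite[\S7]{Bri07} in quasi-abelian categories. The general case passes to a further quotient and glues again, and support is tracked through a family of semi-norms. Section~\ref{sec:deformations} replaces all of this. Their method also deforms lax stability conditions which are not limits of stability conditions. Ours does not, but such points play no part in Theorem~\ref{thm:A}.

In \cite[\S6.2]{BPPW} the implication from (b) to (a) is inferred from the product neighbourhood. However, that neighbourhood sees only the part of $\StabL(\NN)$ near the image of $R_\NN$, and this part can miss a stratum.

\subsection{Other sources}

Lemma~\ref{lem:witness} isolates the truncation argument in the proof of \cite[Lem.~6.4]{Bri07}. Bayer \cite[\S2]{Bay19} bounds the distance between stability conditions in terms of their charges, much as in the last step of Proposition~\ref{prop:lift}. Li \cite[Prop.~2.16]{Li25} lifts line segments between charges with a common imaginary part. The limiting slicing in Proposition~\ref{prop:complete} is the one used by Woolf \cite[\S3]{Woo12} to prove completeness in Bridgeland's mass metric; see also Bolognese \cite[\S5]{Bol}.

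Chou \cite{Cho26} lifts stability conditions isometrically from a Verdier quotient to weak stability conditions with a prescribed heart on the kernel, under a torsion pair hypothesis. The resulting product decomposition concerns the locus with a fixed massless subcategory, and uses a different support property.

\begin{thebibliography}{BPPW}

\bibitem[Bay19]{Bay19}
A.~Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. \textbf{375} (2019), 1597--1613.

\bibitem[Bol]{Bol}
B.~Bolognese, \emph{A local compactification of the Bridgeland stability manifold}, arXiv:2006.04189.

\bibitem[Bri07]{Bri07}
T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[BPPW]{BPPW}
N.~Broomhead, D.~Pauksztello, D.~Ploog and J.~Woolf, \emph{Partial compactification of stability manifolds via massless semistable objects}, arXiv:2208.03173.

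\bibitem[Cho26]{Cho26}
T.-Y.~Chou, \emph{Stability manifolds and resolutions of singularities}, arXiv:2611.21297.

\bibitem[Li25]{Li25}
C.~Li, \emph{A real reduction of the manifold of Bridgeland stability conditions}, arXiv:2506.21995.

\bibitem[Woo12]{Woo12}
J.~Woolf, \emph{Some metric properties of spaces of stability conditions}, Bull. Lond. Math. Soc. \textbf{44} (2012), 1274--1284.

\end{thebibliography}

\end{document}
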